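\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{BEC-Optimal Parity-Check Matrices and Stopping Set Distributions
of Reed-Muller Codes of Every Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parity-check matrix of a binary linear code is BEC-optimal if it has as few
stopping sets as possible and, subject to this, as few rows as possible. Jiang,
Xia and Fu showed that for the Reed-Muller codes $RM(m,1)$ and $RM(m,m-2)$ its
rows are the minimum weight dual codewords, and they computed the stopping set
distributions. We treat all orders. We show that the description by minimum
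weight words fails for every $2\le r\le m-3$. For Reed-Muller codes of length
$n$ whose rate tends to any $R\in(0,1)$, we prove that the BEC-optimal matrix
has $2^{n(h(\min\{R,1/2\})-R)+o(n)}$ rows, where $h$ is the binary entropy
function. We also prove that it has $2^{n\sigma+o(n)}$ stopping sets of size
$\omega n$, where $\sigma=\omega h(R)/(1-R)$ for $0<\omega\le 1-R$ and
$\sigma=h(\omega)$ for $\omega\ge 1-R$. The upper bound on $\sigma$ comes from
an inequality for the stopping set enumerator of an arbitrary linear code.
\end{abstract}

\section{Introduction}

On the binary erasure channel (BEC), an iterative decoder halts when the
positions that are still erased form a stopping set of the parity-check matrix
in use \cite{dptru}. Redundant rows can remove stopping sets \cite{sv}. It is
therefore natural to ask how many stopping sets are unavoidable, and how many
rows are needed to remove all the others.

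Let $C$ be a binary $[n,k]$ linear code and let $H$ be a parity-check matrix of
$C$, possibly with dependent rows. We identify binary vectors with their
supports. A set of positions is a \emph{stopping set} of $H$ if no row meets it
in exactly one position. Let $T_u(H)$ be the number of stopping sets of size
$u$. The sequence $\{T_u(H)\}$ is the \emph{stopping set distribution} (SSD).
Let $H^*$ have all nonzero words of $C^\perp$ as rows, and write
$T_u^*=T_u(H^*)$ and $T^*(x)=\sum_u T_u^*x^u$. A stopping set of $H^*$ is a
stopping set of every $H$. Following \cite{jxf}, we call $H$ \emph{BEC-optimal}
if $T_u(H)=T_u^*$ for all $u$ and no matrix with this property has fewer rows.
We denote its number of rows by $\rho(C)$.

Jiang, Xia and Fu \cite{jxf} studied the codes $RM(m,1)$ and $RM(m,m-2)$ and
their relatives, the Simplex and Hamming codes. In each case they proved that
the BEC-optimal matrix is unique and consists of the minimum weight dual words,
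and they found $T^*(x)$. For general codes, Weber and Abdel-Ghaffar \cite{wa}
proved that $T_u^*$ equals the number of codewords of weight $u$ when $u$ is
less than $3/2$ times the minimum distance. They also proved that the dual words
of weight at most $k+1$ suffice for optimal decoding. Uniqueness is known for
all codes of dual distance at least $3$, in the language of matroids: the rows
are the chordless circuits. See Wild \cite{wild}, Nakajima \cite{nak}, who
extended results of Yu and Yuster \cite{yy}, and B\'erczi, Boros and Makino
\cite{bbm}. This characterization does not say how many rows there are.
Chordless circuits are special minimal codewords, and Ashikhmin and Barg
\cite{ab} counted minimal codewords for random codes and for second order
Reed-Muller codes. Exponents of SSDs are known on average over ensembles of LDPC
codes \cite{ovz}. To our knowledge, the growth of neither $\rho(C)$ nor $T_u^*$
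has been determined for Reed-Muller codes of constant rate.

In this paper we extend the results of \cite{jxf} to the other orders.
Theorem~\ref{th1} shows that the minimum weight dual words suffice only for the
two orders considered there. It also determines $\log\rho(RM(m,r))$ for all
$1\le r\le m-2$ up to a factor polylogarithmic in $n$. When the rate tends to
$R\in(0,1)$ and $u/n\to\omega\in(0,1]$, we obtain the exact exponents
\[
\frac{\log\rho}{n}\to
\begin{cases} h(R)-R, & R\le 1/2,\\ 1-R, & R\ge 1/2,\end{cases}
\qquad
\frac{\log T_u^*}{n}\to
\begin{cases} \dfrac{\omega\, h(R)}{1-R}, & \omega\le 1-R,\\[2mm]
h(\omega), & \omega\ge 1-R\end{cases}
\]
(Theorems~\ref{th2} and \ref{th4}). Logarithms are to base $2$ and $h$ is the
binary entropy function. The main work is the lower bound on $\rho$. For $R<1/2$
the rows form an exponentially small part of the dual code, and we construct
them block by block from an explicit initial block. Apart from textbook facts,
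the only result on Reed-Muller codes needed for these two limits is that they
achieve capacity on the BEC \cite{kkmpsu}.

Section 2 collects facts on Reed-Muller codes and random sets. Section 3
describes the BEC-optimal matrices, and Section 4 counts their rows. Section 5
treats the SSDs, and Section 6 concludes.

\section{Preliminaries}

\subsection{Codes and Reed-Muller Codes}

Let $D$ be a binary linear code. A set $X$ of positions is \emph{$D$-free} if,
for every position $e$, the set $X\cup\{e\}$ contains no nonzero word of $D$. A
nonzero word $X\in D$ is \emph{chordless} if, for every position $e$, the only
words of $D$ contained in $X\cup\{e\}$ are $0$ and $X$.

For a set $S$ of positions, let $C(S)$ be the subcode of $C$ supported in $S$,
and put $\nu(S)=\dim C(S)$. The restriction of $C^\perp$ to $S$ is the dual of
$C(S)$. So some dual word meets $S$ exactly in $i$ if and only if all words of
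$C(S)$ vanish at $i$. Hence
\begin{equation}\label{union}
\text{the stopping sets of $H^*$ are exactly the unions of codewords of $C$,}
\end{equation}
the empty union included.

The code $RM(m,r)$ consists of the functions on $\F_2^m$ given by multilinear
polynomials of degree at most $r$. We use the following standard facts
\cite[Ch.~13]{ms}. The length is $n=2^m$ and the dimension is
$k=\sum_{i\le r}\binom mi$. The minimum distance is $2^{m-r}$, and the minimum
weight words are the $(m-r)$-flats. The dual code is $RM(m,s)$, where
\[
s=m-r-1 .
\]
A polynomial of degree at most $t$ that vanishes at all points of weight at most
$t$ is zero. The words of $RM(m,r)$ supported in a given $(m-j)$-flat form a
copy of $RM(m-j,r-j)$.

By the central limit theorem, the rate of $RM(m,r)$ tends to $R$ as $m\to\infty$
if and only if
\begin{equation}\label{clt}
(2r-m)/\sqrt m\to\Phi^{-1}(R),
\end{equation}
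where $\Phi$ is the standard normal distribution function. In particular,
changing $m$ and $r$ by $o(\sqrt m)$ does not change the limiting rate.

\subsection{Random Sets of Positions}

A \emph{$b$-random set} contains each position independently with probability
$b$, and $\E_b$ denotes expectation over such a set. We write w.h.p.\ for ``with
probability tending to $1$''.

\begin{Lemma}[Kudekar et al.\ \cite{kkmpsu}]\label{cap}
Let $C=RM(m,r)$ with $m\to\infty$ and rate tending to $R\in(0,1)$. Fix
$0\le b<1-R$. Then w.h.p.\ a $b$-random set contains no nonzero word of $C$. In
particular, $\E_b\,\nu=o(n)$.
\end{Lemma}

\begin{Lemma}\label{rand}
Let $C=RM(m,r)$ with $m\to\infty$ and rate tending to $R\in(0,1)$, and fix
$b\in[0,1]$.\\
{\rm(i)} If $b<1-R$, then w.h.p.\ a $b$-random set is $C$-free.\\
{\rm(ii)} If $b>1-R$, then w.h.p.\ a $b$-random set $V$ satisfies
$\F_2^V+C=\F_2^n$, where $\F_2^V$ is the space of vectors supported in $V$. This
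also holds for $R=1$.\\
{\rm(iii)} If $u/n\to b>1-R$, then a fraction $1-o(1)$ of all $u$-sets are
stopping sets of $H^*$.
\end{Lemma}
\begin{proof}
(i) Suppose that a nonzero $Y\in C$ lies in $X\cup\{e\}$. As $|Y|\ge2$, there is
an affine function $\varphi$ that vanishes at $e$ but not on all of $Y$. Then
$\varphi Y$ is a nonzero word of $RM(m,r+1)$ contained in $X$. Now apply
Lemma~\ref{cap} to $RM(m,r+1)$.

(ii) The equality holds if and only if the complement of $V$ contains no nonzero
word of $C^\perp$. This complement is $(1-b)$-random and $1-b<R$, so
Lemma~\ref{cap} applies to $C^\perp$. If $R=1$, pass to a Reed-Muller subcode
with limiting rate in $(1-b,1)$.

(iii) Fix $b'\in(1-R,b)$. A uniform $u$-set $S$ can be coupled so that w.h.p.\
it contains a $b'$-random set. By (i), the complement of $S$ is then w.h.p.\
$C^\perp$-free. In that case no dual word meets $S$ in exactly one position.
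\end{proof}

For $q=2$, the next lemma is an inequality of Samorodnitsky
\cite{sam1}\cite{sam2}; see also \cite{hss}. We need it for real $q$.

\begin{Lemma}\label{mom}
Let $q>1$, $0<b<1$ and $p=(q^b-1)/(q-1)$. Then every linear code satisfies
$\E_p\,q^{\nu}\le q^{\E_b\nu}$.
\end{Lemma}
\begin{proof}
We prove this for every set function $\nu$ that increases by an amount in
$[0,1]$ when one position is added. We use induction on $n$, the case $n=0$
being trivial. Let $a_0$ and $a_1$ be the values of $\E_b\nu$ conditioned on the
last position being absent and present, respectively. Then
$\delta=a_1-a_0\in[0,1]$. By induction,
\[
\E_p\,q^\nu\le(1-p)q^{a_0}+pq^{a_1}=q^{a_0}(1-p+pq^\delta).
\]
The function $\delta\mapsto\log(1-p+pq^\delta)$ is convex. It equals $0$ at $0$
and $b\log q$ at $1$. So the right side is at most
$q^{a_0+b\delta}=q^{\E_b\nu}$.
\end{proof}

\section{BEC-Optimal Parity-Check Matrices}

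We begin with the known characterization; compare \cite[Theorem 17]{bbm} and
\cite{nak}\cite{wild}. We include a proof in coding terms.

\begin{Proposition}\label{chord}
Suppose that $C^\perp$ has minimum distance at least $3$. Then the chordless
words of $C^\perp$ are the rows of a BEC-optimal matrix of $C$, and this matrix
is unique up to the order of the rows. Every row has weight at most $k+1$.
\end{Proposition}
\begin{proof}
Let $X$ be chordless and let $i\in X$. Let $S$ consist of $i$ and all positions
outside $X$. Then $X$ meets $S$ exactly once. Any dual word that meets $S$
exactly once lies in some $X\cup\{e\}$, and so equals $X$. Hence $X$ is a row of
every matrix that has the same stopping sets as $H^*$.

Now suppose that a nonzero $Y\in C^\perp$ is not chordless. Take a dual word
$Z\ne0,Y$ in some $Y\cup\{e\}$, and put $Z'=Y+Z$. Either $Z$ and $Z'$ partition
$Y$, or they both contain $e\notin Y$ and $Z\setminus\{e\}$, $Z'\setminus\{e\}$
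partition $Y$. Since $|Z|,|Z'|\ge3$, both words are lighter than $Y$. By
induction on the weight, the chordless words span $C^\perp$. Suppose moreover
that $Y\cap S=\{i\}$ for some set $S$, say with $i\in Z$. Then either
$Z\cap S=\{i\}$, or $Z\cap S=\{i,e\}$ and $Z'\cap S=\{e\}$. So a lightest dual
word meeting $S$ exactly once is chordless. Thus the chordless words have the
same stopping sets as $H^*$.

Finally, a chordless word indexes a minimal dependent set of columns in a
generator matrix of $C$. So its weight is at most $k+1$.
\end{proof}

The next lemma gives a large explicit family of chordless words. A polynomial is
\emph{homogeneous of degree $s$} if it is a sum, possibly empty, of multilinear
monomials of degree $s$.

\begin{Lemma}\label{seed}
Let $1\le s\le N$ and $w=(w_1,\ldots,w_N)$. Let $\Delta(w)$ be the sum of all
multilinear monomials of degree less than $s$. For every $\psi(w)$ that is
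homogeneous of degree $s$, the function
\[
F_\psi(w,z_1,z_2)=\psi(w)+z_1\Delta(w)
\]
is a chordless word of $RM(N+2,s)$.
\end{Lemma}
\begin{proof}
Counting the monomials that equal $1$ at $w$, we find that $\Delta(0)=1$, that
$\Delta(w)=0$ for $0<|w|<s$, and that $\Delta(w)=1$ for $|w|=s$. Also
$\psi(w)=0$ for $|w|<s$.

Put $G(w,z_1)=\psi(w)+z_1\Delta(w)$. We first show that $0$ and $G$ are the only
words of $RM(N+1,s)$ contained in $G$. Let $Y=Y_0(w)+z_1Y_1(w)$ be such a word,
so that $\deg Y_0\le s$ and $\deg Y_1\le s-1$. Adding $G$ if necessary, we may
assume that $Y_1(0)=0$. For $|w|<s$ we have $G(w,0)=0$, so $Y_0(w)=0$. For
$0<|w|<s$ we also have $G(w,1)=0$, so $Y_1(w)=0$. Hence $Y_1=0$. For $|w|=s$,
one of $G(w,0)$ and $G(w,1)$ is zero, so $Y_0(w)=0$. Hence $Y_0=0$ as well.

Now let $Y\in RM(N+2,s)$ lie in $F_\psi\cup\{e\}$. By the symmetry
$z_2\mapsto z_2+1$ we may assume that $e=(e',1)$. The restriction of $Y$ to
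$z_2=0$ is $0$ or $G$. Adding $F_\psi$ if necessary, we may assume that it is
$0$. Then $Y=z_2Y'$, where $\deg Y'\le s-1$ and $Y'\subseteq G\cup\{e'\}$.
Suppose that $Y'\ne0$. Then $|Y'|\ge2^{N+2-s}\ge4$, so $Y'$ has two distinct
points $e_1,e_2$ other than $e'$, and these lie in $G$. Three distinct points of
a binary space are affinely independent. So there is an affine $\varphi$ with
$\varphi(e_1)=1$ and $\varphi(e_2)=\varphi(e')=0$. Then $\varphi Y'$ is a word
of $RM(N+1,s)$ inside $G$ that contains $e_1$ but not $e_2$. This contradicts
the preceding paragraph.
\end{proof}

\begin{Theorem}\label{th1}
Let $1\le r\le m-2$. The unique BEC-optimal matrix of $RM(m,r)$ consists of the
minimum weight dual words if and only if $r=1$ or $r=m-2$. With
$\kappa=\min\{k,n-k\}$, its number of rows $\rho$ satisfies
\[
\frac{\kappa}{m^2}\le\binom{m-2}{r-1}\le\log\rho\le 2m\kappa .
\]
\end{Theorem}
\begin{proof}
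The dual distance is $2^{r+1}\ge4$, so Proposition~\ref{chord} applies. The
cases $r=1$ and $r=m-2$ of the first assertion are in \cite[Theorem 1]{jxf}. If
$2\le r\le m-3$, then $2\le s\le m-3$. Apply Lemma~\ref{seed} with $N=m-2$ and
\[
\psi=w_1\cdots w_{s-2}\,(w_{s-1}w_s+w_{s-1}w_{s+1}+w_sw_{s+1}).
\]
Set $w_1,\ldots,w_{s-2}$ to $1$ and all remaining variables except
$w_{s-1},w_s,w_{s+1}$ to $0$. The row $F_\psi$ restricts to
$\{011,101,110,111\}$, which is not a flat. So $F_\psi$ is not a flat, and it
does not have minimum weight.

For any $r$, Lemma~\ref{seed} gives $2^{\binom{m-2}{s}}=2^{\binom{m-2}{r-1}}$
distinct rows. The first inequality follows from $\kappa\le m\binom mr$ and
$\binom{m-2}{r-1}=\frac{r(m-r)}{m(m-1)}\binom mr\ge\frac1m\binom mr$. The last
one follows from $\rho\le\min\{2^{n-k},n^{k+1}\}$.
\end{proof}

\begin{Example}
For $RM(5,2)$ the dual distance is $8$. The word
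$w_1w_2+w_1w_3+w_2w_3+z_1(1+w_1+w_2+w_3)$ has weight $12$ and is a row of the
BEC-optimal matrix.
\end{Example}

\section{Counting Chordless Words}

In this section $C=RM(m,r)$, where $m\to\infty$ and the rate tends to
$R\in(0,1)$. We put $R_0=\min\{R,1/2\}$. Note that $1-2^{-R}<R_0$ and
$h(R_0)>R$.

\subsection{Dual Words of Bounded Weight}

The following bound is due to Samorodnitsky \cite{sam1}\cite{sam2}.

\begin{Lemma}\label{wt}
Fix $p$ with $1-2^{-R}<p<1/2$. Then $C^\perp$ has at most
$2^{n(h(p)-R)+o(n)}$ words of weight at most $pn$.
\end{Lemma}
\begin{proof}
Put $b=\log(2-2p)$, so that $0<b<1-R$. The MacWilliams identity,
Lemma~\ref{mom} with $q=2$ and Lemma~\ref{cap} give
\[
2^k\sum_{Y\in C^\perp}p^{|Y|}(1-p)^{n-|Y|}=\sum_{X\in C}(1-2p)^{|X|}
=\E_{1-2p}\,2^\nu\le2^{\E_b\nu}=2^{o(n)} .
\]
Each $Y$ with $|Y|\le pn$ has $p^{|Y|}(1-p)^{n-|Y|}\ge2^{-nh(p)}$.
\end{proof}

\subsection{Free Sets in Cosets}

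\begin{Lemma}\label{leader}
If $D$ has minimum distance at least $3$, then a vector of minimum weight in a
coset of $D$ is $D$-free.
\end{Lemma}
\begin{proof}
If a nonzero $Y\in D$ lies in $X\cup\{e\}$, then $|X+Y|\le|X|-|Y|+2<|X|$.
\end{proof}

Fix $\beta$ with $0<\beta<h(R_0)-R$. Call a coset of $RM(\ell,t-1)$ \emph{rich}
if it contains at least $2^{\beta2^\ell}$ sets that are $RM(\ell,t)$-free, and
\emph{poor} otherwise.

\begin{Lemma}\label{rich}
Let $\ell\to\infty$. Suppose that the rate of $RM(\ell,t)$ tends to $1-R$ and
that the rate of $RM(\ell,s)$ tends to $1$. Then the fraction of poor cosets
among the cosets of $RM(\ell,t-1)$ in $RM(\ell,s)$ tends to $0$.
\end{Lemma}
\begin{proof}
Write $n'=2^\ell$, $K=RM(\ell,t-1)$ and $L=RM(\ell,s)$. The number of cosets is
$M=|L/K|=2^{Rn'+o(n')}$. Choose $p\le1/2$ with $R/2<p<R$ and $h(p)-R>\beta$.
This is possible: take $p$ close to $R$ if $R\le1/2$, and $p=1/2$ otherwise. Fix
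$0<\delta<R-p$.

Let $Z$ be $p$-random, and let $Q$ be $\delta$-random and independent of $Z$. By
Lemma~\ref{rand}(i) and (ii), w.h.p.\ $Z\cup Q$ is $RM(\ell,t)$-free and
$\F_2^Q+L=\F_2^{n'}$. So we can fix a set $Q$ with $\F_2^Q+L=\F_2^{n'}$ for
which $Z\cup Q$ is free w.h.p.\ over $Z$. Choose $Q'\subseteq Q$ with
$\F_2^{Q'}\oplus L=\F_2^{n'}$, and let $\pi$ be the projection onto $L$ along
$\F_2^{Q'}$. Then $|Q'|=o(n')$ and $\pi(Z)\subseteq Z\cup Q$.

We can generate $Z$ as a uniform subset of a $2p$-random set $V$. Since $2p>R$,
Lemma~\ref{rand}(ii) gives $\F_2^V+K=\F_2^{n'}$ w.h.p. Given such a $V$, the
coset $Z+K$ is uniform in $\F_2^{n'}/K$, and so $\pi(Z)+K$ is uniform in $L/K$.
Thus the law of $\pi(Z)+K$ is within $o(1)$ of uniform in total variation.

Let $\mathcal G$ be the event that $Z\cup Q$ is free and
$|Z|\ge pn'-(n')^{2/3}$. It has probability $1-o(1)$. Hence
\[
\sum_{c\in L/K}\Big|\Pr[\mathcal G\text{ and }\pi(Z)\in c]-\frac1M\Big|=o(1),
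\]
and all but a fraction $o(1)$ of the cosets $c$ satisfy
$\Pr[\mathcal G\text{ and }\pi(Z)\in c]\ge1/(2M)$. On $\mathcal G$ the set
$\pi(Z)$ is free, and each value of $Z$ has probability at most
$2^{-h(p)n'+o(n')}$. Each value of $\pi$ has $2^{|Q'|}=2^{o(n')}$ preimages. So
each such coset contains at least $2^{(h(p)-R)n'-o(n')}$ free sets, and it is
rich for large $\ell$.
\end{proof}

\subsection{The Number of Rows}

Let $m=a+\ell$ and split the variables as $(x,y)\in\F_2^a\times\F_2^\ell$. Write
a function as
\[
f=\sum_{I\subseteq\{1,\ldots,a\}}x_I\,g_I(y),\qquad x_I=\prod_{i\in I}x_i .
\]
Its \emph{block} $f_I(y)$ is obtained by setting $x$ equal to the incidence
vector of $I$. Then
\begin{equation}\label{mob}
f_I=\sum_{U\subseteq I}g_U,\qquad g_I=\sum_{U\subseteq I}f_U ,
\end{equation}
and $f\in RM(m,s)$ if and only if $g_I\in D_I:=RM(\ell,s-|I|)$ for all $I$. This
is the iterated $(u|u+v)$ construction. The next proof examines the blocks in
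turn, as in successive cancellation decoding \cite{ar}. We shall also use the
fact that many of the $D_I$ have nearly the same rate; comparisons of this kind
are central in \cite{rp}.

\begin{Lemma}\label{ext}
Let $f\in RM(m,s)$ and $J\subseteq\{1,\ldots,a\}$, and let $B$ be the flat on
which $x_i=0$ for all $i\in J$. Suppose that $f|_B$ is chordless in
$RM(m-|J|,s)$, and that $f_I$ is $D_I$-free for every $I$ that meets $J$. Then
$f$ is chordless in $RM(m,s)$.
\end{Lemma}
\begin{proof}
Let $Y\in RM(m,s)$ lie in $f\cup\{e\}$. Then $Y|_B$ is $0$ or $f|_B$. Adding $f$
if necessary, we may assume that $Y|_B=0$. If $Y\ne0$, take $I$ minimal under
inclusion with $Y_I\neq0$. Then $I$ meets $J$. By (\ref{mob}), the block $Y_I$
is the coefficient of $x_I$ in $Y$, so $Y_I\in D_I$. But $Y_I$ has at most one
point outside $f_I$, which contradicts freeness.
\end{proof}

\begin{Theorem}\label{th2}
Let the rate of $RM(m,r)$ tend to $R\in(0,1)$ as $m\to\infty$, and let
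$R_0=\min\{R,1/2\}$. Then
\[
\lim\frac1n\log\rho(RM(m,r))=h(R_0)-R .
\]
Moreover, for every $\varepsilon>0$, all but an exponentially small fraction of
the rows of the BEC-optimal matrix have weight between $(R_0-\varepsilon)n$ and
$(R_0+\varepsilon)n$.
\end{Theorem}
\begin{proof}
For $R\ge1/2$ the upper bound is $\rho\le2^{n-k}$. For $R<1/2$ the rows have
weight at most $k+1$, and we apply Lemma~\ref{wt} with $p\downarrow R$.

For the lower bound we construct a random chordless word of $RM(m,s)$ and
estimate its entropy. Fix $\beta$ as above and an integer $j\ge1$. Put
\[
a=\lfloor m^{2/3}\rfloor,\quad \ell=m-a,\quad J=\{1,\ldots,j\},\quad
A=\{j+3,\ldots,a\}.
\]
By (\ref{clt}) we have $s=m/2+O(\sqrt m)$, so $a<s\le\ell-2$ for large $m$. In
particular, each $D_I$ has minimum distance at least $4$.

\emph{Step 1: the construction.} For each $I\subseteq\{1,\ldots,a\}$ choose,
uniformly and independently, a polynomial $\tau_I(y)$ that is homogeneous of
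degree $s-|I|$. Take $w=((x_i)_{i\in A},y)$, $z_1=x_{j+1}$ and $z_2=x_{j+2}$ in
Lemma~\ref{seed}, and put
\[
\psi=\sum_{I\subseteq A}x_I\tau_I .
\]
For $I$ disjoint from $J$, let $g_I$ be the coefficient of $x_I$ in $F_\psi$.
Thus $g_I=\tau_I$ if $I\subseteq A$, and the other coefficients defined so far
are not random.

We treat the sets $I$ that meet $J$ in order of nondecreasing size. Put
\[
\eta_I=\sum_{U\subsetneq I}g_U,\qquad c_I=\eta_I+\tau_I+RM(\ell,s-|I|-1).
\]
If the coset $c_I$ contains a $D_I$-free set, we say that $I$ \emph{succeeds},
and we choose $f_I$ uniformly among these sets. Otherwise we let $f_I$ be the
lexicographically first vector of minimum weight in $\eta_I+D_I$. In both cases
we put $g_I=f_I+\eta_I$.

Then $g_I\in D_I$, and $f_I$ is $D_I$-free, by Lemma~\ref{leader} in the second
case. By Lemmas~\ref{seed} and \ref{ext}, the word $f=\sum_I x_Ig_I$ is always
chordless in $RM(m,s)$.

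Write $[g]_d$ for the homogeneous part of degree $d$ of $g$. We record two
properties of the construction.
\begin{itemize}
\item[(a)] If $I\subseteq A$, or if $I$ meets $J$ and succeeds, then
$[g_I]_{s-|I|}=\tau_I$.
\item[(b)] Realize the uniform choices by independent auxiliary variables
$\xi_I$. Then $g_I$ is a function of the $\tau_U$ and $\xi_U$ with
$U\subseteq I$.
\end{itemize}

\emph{Step 2: most of the cosets $c_I$ are rich.} If $|v-a/2|\le2m^{2/5}$, then
\[
2(s-v)-\ell=2s-m+O(m^{2/5}).
\]
So by (\ref{clt}) the rate of $RM(\ell,s-v)$ tends to $1-R$. Also
$2s-\ell=2s-m+a$, so the rate of $RM(\ell,s)$ tends to $1$. Let $\epsilon_m$ be
the maximum, over these $v$, of the fraction of poor cosets of $RM(\ell,s-v-1)$
in $RM(\ell,s)$. Lemma~\ref{rich}, applied to a maximizing sequence, gives
$\epsilon_m\to0$.

Call $I$ \emph{central} if it meets $J$ and $\big||I|-a/2\big|\le m^{2/5}$. We
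claim that every central $I$ satisfies
\begin{equation}\label{poor}
\Pr[c_I\text{ is poor}]\le(j+2)\epsilon_m .
\end{equation}
Choose a chain $\emptyset=I_0\subset I_1\subset\cdots\subset I_{|I|}=I$ with
$|I_i|=i$. We add first the $v_0$ elements of $I\cap A$, then an element of $J$,
and then the rest. Note that $|I|-v_0\le j+2$.

Fix $v$ with $v_0<v\le|I|$, and let $\mathcal E_v$ be the event that $I_i$
succeeds for all $v_0<i<v$. The coset $c_{I_v}$ lies in $RM(\ell,s)$. It is
specified by the homogeneous parts of $\eta_{I_v}+\tau_{I_v}$ of degrees $s-i$,
$0\le i\le v$. Recall that $\deg g_U\le s-|U|$. By (a), on $\mathcal E_v$ these
parts are equal to
\[
\gamma_i:=\tau_{I_i}+\sum_{U\subseteq I_v,\ |U|\le i,\ U\ne I_i}[g_U]_{s-i},
\qquad 0\le i\le v .
\]
The $\gamma_i$ are defined whether or not $\mathcal E_v$ occurs. No set $U$ with
$|U|\le i$ and $U\ne I_i$ contains $I_i$. So by (b), neither the last sum nor
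$\gamma_0,\ldots,\gamma_{i-1}$ depends on $\tau_{I_i}$. Therefore $\gamma_i$ is
uniform given $\gamma_0,\ldots,\gamma_{i-1}$. It follows that
$(\gamma_0,\ldots,\gamma_v)$ specifies a uniform coset of $RM(\ell,s-v-1)$ in
$RM(\ell,s)$. For large $m$ we have $|v-a/2|\le2m^{2/5}$, and so
\[
\Pr[\mathcal E_v\text{ and }c_{I_v}\text{ is poor}]\le\epsilon_m .
\]
If $c_I$ is poor, take the least $v>v_0$ for which $c_{I_v}$ is poor. Then
$\mathcal E_v$ occurs, because a set whose coset is rich succeeds. Summing over
$v$ proves (\ref{poor}).

\emph{Step 3: the entropy.} Order all sets $I$ by nondecreasing size. If $I$
meets $J$, then the family $\tau=(\tau_U)$ and the earlier blocks determine
$c_I$. When $c_I$ is rich, $f_I$ is conditionally uniform on at least
$2^{\beta2^\ell}$ values. By Chebyshev's inequality there are
$(1-2^{-j}-o(1))2^a$ central sets. The word $f$ takes at most $\rho$ values, so
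the chain rule for the Shannon entropy $\mathsf H$ gives
\begin{align*}
\log\rho\ \ge\ \mathsf H(f\mid\tau)
&=\sum_I\mathsf H(f_I\mid\tau,\text{ earlier blocks})\\
&\ge\sum_{I\text{ central}}\Pr[c_I\text{ is rich}]\,\beta2^\ell
\ =\ (1-2^{-j}-o(1))\,\beta n .
\end{align*}
Letting $j\to\infty$ and $\beta\uparrow h(R_0)-R$ proves the limit.

For the last assertion we may take $\varepsilon$ small. By Lemma~\ref{wt}, at
most $2^{n(h(R_0-\varepsilon)-R)+o(n)}$ dual words have weight below
$(R_0-\varepsilon)n$. If $R\le1/2$, no row has weight above
$(R_0+\varepsilon)n$ for large $m$. If $R>1/2$, the same count applies to the
dual words of weight above $(R_0+\varepsilon)n$, since $C^\perp$ is closed under
complementation.
\end{proof}

\begin{Remark}
The limit equals the exponent of the expected number of minimal words in the
dual of a random code of rate $R$ \cite{ab}. It is largest at $R=1/3$, where
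$\rho=(3/2)^{n+o(n)}$. For $R<1/2$ it is strictly smaller than both $1-R$ and
$h(R)$, the exponents of the bounds that come from using all dual words or all
vectors of weight at most $k+1$.
\end{Remark}

\section{Stopping Set Distributions}

\subsection{Arbitrary Linear Codes}

\begin{Lemma}\label{dc}
Let $K$ be a binary linear code, and let $\mathcal S(K)$ be the family of unions
of its codewords. For every real $q>1$,
\[
\sum_{S\in\mathcal S(K)}(1-1/q)^{|S|}\le q^{\dim K}.
\]
\end{Lemma}
\begin{proof}
We use induction on the length. If $K=\{0\}$, both sides equal $1$. Otherwise
let $e$ be a position where some codeword is nonzero. Let $K_0$ and $K_1$ be the
codes obtained by shortening and by puncturing $K$ at $e$. Then
$\dim K_0=\dim K-1$ and $\dim K_1\le\dim K$. Let $S\in\mathcal S(K)$. If
$e\notin S$, then $S\in\mathcal S(K_0)$. If $e\in S$, then
$S\setminus\{e\}\in\mathcal S(K_1)$. So the sum is at most
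$q^{\dim K-1}+(1-1/q)q^{\dim K}=q^{\dim K}$.
\end{proof}

The quantity $\E_b\nu$ is the conditional entropy of a uniform codeword given
the output of a BEC with erasure probability $b$. The next theorem shows that it
controls the whole SSD.

\begin{Theorem}\label{th3}
For every binary linear code and every $0<b<1$,
\[
T^*\big(2^{-h(b)/b}\big)\le(1-b)^{-\E_b\nu/b}.
\]
\end{Theorem}
\begin{proof}
Put $q=(1-b)^{-1/b}$ and $p=(q^b-1)/(q-1)$. Then
\[
p\,(1-1/q)=\frac{q^b-1}{q}=b(1-b)^{(1-b)/b}=2^{-h(b)/b}.
\]
Let $V$ be $p$-random. By (\ref{union}), the stopping sets of $H^*$ inside $V$
are the members of $\mathcal S(C(V))$. A given set $S$ lies in $V$ with
probability $p^{|S|}$. So Lemmas~\ref{dc} and \ref{mom} give
\[
T^*\big(p(1-1/q)\big)=\E\sum_{S\in\mathcal S(C(V))}(1-1/q)^{|S|}
\le\E_p\,q^{\nu}\le q^{\E_b\nu}. \qedhere
\]
\end{proof}

\subsection{Reed-Muller Codes}

\begin{Theorem}\label{th4}
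Let the rate of $RM(m,r)$ tend to $R\in(0,1)$ as $m\to\infty$, and let
$u/n\to\omega\in(0,1]$. Then the SSD of the BEC-optimal matrix satisfies
\[
\lim\frac1n\log T_u^*=
\begin{cases}\dfrac{\omega\,h(R)}{1-R}, & \omega\le1-R,\\[2mm]
h(\omega), & \omega\ge1-R.\end{cases}
\]
\end{Theorem}
\begin{proof}
For $0<b<1-R$, Theorem~\ref{th3} and Lemma~\ref{cap} give
$T_u^*\le2^{uh(b)/b+o(n)}$. Letting $b\uparrow1-R$, and using also
$T_u^*\le\binom nu$, we get the upper bound.

If $\omega>1-R$, the lower bound is Lemma~\ref{rand}(iii). Let $\omega\le1-R$.
Fix integers $j\ge1$ and $1\le t\le2^j$ such that $b=\omega2^j/t$ lies in
$(1-R,1)$. Such a $b$ can be chosen arbitrarily close to $1-R$. Take $t$
distinct parallel $(m-j)$-flats. The codewords supported in each of them form a
copy of $RM(m-j,r-j)$, whose rate tends to $R$.

Write $u=u_1+\cdots+u_t$ with parts that differ by at most $1$, so that
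$u_i/2^{m-j}\to b$. By Lemma~\ref{rand}(iii) and (\ref{union}), almost every
$u_i$-subset of the $i$th flat is a union of codewords. Taking one such subset
from each flat gives a stopping set of size $u$. Hence
\[
T_u^*\ge(1-o(1))\prod_{i=1}^t\binom{2^{m-j}}{u_i}=2^{n\omega h(b)/b+o(n)} .
\]
Now let $b\downarrow1-R$.
\end{proof}

\begin{Example}
For the self-dual codes $RM(2r+1,r)$, the BEC-optimal matrix has $2^{n/2+o(n)}$
rows. It has $4^{u}\,2^{o(n)}$ stopping sets of size $u$ when
$u/n\to\omega\in(0,1/2]$.
\end{Example}

\begin{Remark}
The upper bound uses only that $\E_b\nu=o(n)$ for all $b<1-R$. So Reed-Muller
codes have the largest SSD exponent among all sequences of linear codes that
achieve capacity on the BEC. In particular, the constant $2^{-h(b)/b}$ in
Theorem~\ref{th3} cannot be increased.
\end{Remark}

\begin{Remark}
The exponent in Theorem~\ref{th4} can be reached with far fewer rows than the
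exact distribution requires. Let $j\to\infty$ with $j=o(\sqrt m)$, and partition
$\F_2^m$ into $2^j$ parallel flats. Let $H$ consist of a basis of $C^\perp$ and
all nonzero dual words supported in a single one of these flats. Then $H$ has
$2^{o(n)}$ rows. A stopping set of $H$ meets each flat in a stopping set of the
matrix $H^*$ of $RM(m-j,r)$, a code whose rate tends to $R$. Applying
Theorem~\ref{th3} in each flat gives $\sum_uT_u(H)2^{-uh(b)/b}\le2^{o(n)}$ for
$0<b<1-R$. So $T_u(H)$ has the same exponent as $T_u^*$.
\end{Remark}

\section{Conclusions}

Among the orders $1\le r\le m-2$, the BEC-optimal matrix of $RM(m,r)$ consists
of the minimum weight dual words only at the two ends. At every rate $R\in(0,1)$
we have determined the exponent of its number of rows, the typical weight of a
row, and the exponent of its stopping set distribution at every linear size.
These results are asymptotic, unlike the closed formulas of \cite{jxf} for the
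two extreme orders. When the rate tends to $0$ or $1$, we have determined
$\log\rho$ only up to a factor polylogarithmic in $n$. We expect that
$\log\rho=(1+o(1))\,k\log(n/k)$ whenever $r\ge2$ and $k/n\to0$, but we have not
proved this.

\end{document}
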